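\documentclass[12pt,a4paper,fleqn]{article}
\usepackage[T1]{fontenc}
\usepackage{amsfonts,amsmath,amssymb,mathrsfs,fullpage,hyperref}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lemme}[prop]{Lemma}
\newtheorem{rem}[prop]{Remark}
\newtheorem{thm}[prop]{Theorem}
\newtheorem{defi}[prop]{Definition}
\numberwithin{equation}{section}

\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\Po}{{\rm Po}}
\newcommand{\Var}{{\rm Var}}
\newcommand{\tr}{{\rm tr}\,}
\newcommand{\dom}{{\rm dom}\,}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sG}{\mathsf{G}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sR}{\mathsf{R}}
\newcommand{\fin}{\hfill$\Box$\medskip}

\begin{document}

\begin{center}
{\Large\bf Sharp Chen-Stein bounds for Poisson functionals}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
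\end{center}

{\small\noindent{\bf Abstract}: We prove a total variation bound for the Poisson approximation of integer-valued Poisson functionals. It contains Peccati's Malliavin-Chen-Stein inequality, and has a variant that is quadratic in the Malliavin derivative and free of the square-root loss of the earlier estimates. We show that: (i) on a fixed Poisson chaos, convergence of four moments implies convergence to a centered Poisson law, with no lattice assumption; (ii) for integer-valued functionals with a dominant chaos, the distance in total variation is at most linear in the four-moment defect, which is the optimal order and the square of the rate obtained by Zheng (2026); (iii) on any finite sum of chaoses, once mean and variance converge, the vanishing of our bound is necessary as well as sufficient for Poisson convergence. An application to geometric random graphs is included.}

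\section{Introduction and motivation}

This paper deals with the Poisson approximation of functionals of a Poisson measure $\eta$ with control $\mu$ on a space $Z$. Our starting point is the main theorem of Peccati \cite[Theorem 3.1]{P}: if $F\in\dom D$ takes values in $\mathbb{Z}_+=\{0,1,2,\dots\}$ and has mean $c>0$, then
\begin{equation}\label{e:pec}
\begin{split}
d_{TV}(F,\Po(c))\leq \frac{1-e^{-c}}{c}\Big\{&E\big|c-\langle DF,-DL^{-1}F\rangle\big|\\
&+E\int_Z|D_xF\,(D_xF-1)\,D_xL^{-1}F|\,\mu(dx)\Big\}.
\end{split}
\end{equation}
Here $\Po(c)$ is a Poisson variable with mean $c$, and one constant has been corrected (see Remark \ref{r:main}). Multidimensional and stable versions appear in \cite{BP,Herry}. In typical applications, (\ref{e:pec}) gives only the square root of the true error. For $U$-statistics with indicator kernels, bounds of the right order were later found by using their special form \cite{DST,ST,Penrose,PS}.

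We prove three results. Theorem \ref{t:main} is a family of inequalities with absolute constants, valid for every $F$ as above; it implies (\ref{e:pec}) and removes the square-root loss. Theorem \ref{t:four} is a four-moment theorem for Poisson limits of arbitrary multiple integrals, with optimal rates. Theorem \ref{t:iff} describes all sequences with a chaotic expansion of bounded length that converge to $\Po(c)$ together with their first two moments, and shows that Theorem \ref{t:main} detects every integer-valued one.

\subsection{Motivation: four moments and Poisson limits}

For a centered $X\in L^4(P)$, define the {\it four-moment defect}
\[
\cP(X)=E[X^4]-3E[X^2]^2-2E[X^3]+E[X^2],
\]
which vanishes for $X=\Po(c)-c$. The closest earlier result is the following one, which we quote in a simplified form.

\begin{thm}[See Theorem 1.1 in \cite{Zheng}]\label{t:zheng}
Let $F=c+X+B_1+\dots+B_{q-1}$ take values in $\mathbb{Z}_+$, where $c>0$ and $X,B_j\in L^4(P)$ belong to the $q$th and $j$th chaos. Put $\beta=\sum_j\|B_j\|_4$. Then, for a constant $K$ depending only on an upper bound for $\|X\|_4+\beta$,
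\[
d_{TV}(F,\Po(c))\leq K\big\{|E[X^2]-c|+\sqrt{\cP(X)}+\beta\big\}.
\]
\end{thm}

Theorem \ref{t:four} replaces $\sqrt{\cP(X)}+\beta$ by $\cP(X)+\sum_j\|B_j\|_2^2$, and also allows perturbations of infinite order. Moreover, it shows that $X$ is close to a centered Poisson law as soon as $\cP(X)$ is small, without assuming that $X$ is close to an integer-valued functional. This lattice condition is what produces unit jumps in \cite{Zheng}. Here the integer-valued functional is constructed from the moment condition.

\begin{rem}{\rm
The corresponding four-moment statement for Gamma limits on the Poisson chaos is false \cite{MZ}. The constants in Theorem \ref{t:four}, unlike those of \cite{Zheng}, depend on $q$ and are not made explicit. We do not know whether they can be chosen independent of $q$.
}\end{rem}

Section \ref{s:frame} fixes the notation, and Section \ref{s:main} proves the general inequality. Multiple integrals are studied in Section \ref{s:mwi}, and finite sums of them in Section \ref{s:iff}. Section \ref{s:graphs} treats random graphs.

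\section{Framework}\label{s:frame}

Throughout, $(Z,\mathscr{Z})$ is a Borel space and $\eta$ is a Poisson measure with $\sigma$-finite non-atomic control $\mu$. We write $\|\cdot\|_p$ for the norm of $L^p(P)$, and $\|\cdot\|$, $\langle\cdot,\cdot\rangle$ for the norm and inner product of any $L^2(\mu^k)$. If $g\in L^2(\mu^k)$ is symmetric and $z\in Z^b$, $0\leq b\leq k$, then $g_z=g(z,\cdot)$ is the corresponding {\it section}; for $b=k$ one has $\|g_z\|=|g(z)|$. Constants may change from line to line. They never depend on $\mu$, so that in limit theorems $\mu$ may vary with $n$.

\subsection{Chaos, products and Malliavin operators}

The facts recalled here can be found in \cite{LP,LPS,PT}. Every $F\in L^2(P)$ measurable with respect to $\eta$ has an orthogonal expansion
\[
F=E[F]+\sum_{k\geq1}J_kF,\qquad J_kF=\frac{I_k(g_k)}{k!},\qquad E[(J_kF)^2]=\frac{\|g_k\|^2}{k!},
\]
where $I_k$ is the multiple Wiener-It\^o integral and $g_k$ is symmetric. We call the $g_k$ the {\it kernels} of $F$ (note the normalization). We say that $F$ has {\it degree at most} $q$ if $g_k=0$ for $k>q$.

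For $z\in Z^k$, put $F^z=F(\eta+\delta_{z_1}+\dots+\delta_{z_k})$. The derivative is $D_xF=F^x-F$, and $F\in L^2(P)$ belongs to $\dom D$ if and only if $E\|DF\|^2=\sum_kkE[(J_kF)^2]$ is finite. One has $D_xI_k(g)=kI_{k-1}(g_x)$. We set $L^{-1}=-\sum_{k\geq1}J_k/k$ and $P_s=\sum_{k\geq0}s^kJ_k$ for $s\in[0,1]$, with $J_0=E$. By Mehler's formula, $P_s$ is the self-adjoint Markov operator that keeps each point with probability $s$ and adds an independent Poisson measure with control $(1-s)\mu$. For $F,G\in\dom D$,
\begin{equation}\label{e:cov}
{\rm Cov}(F,G)=E\langle DG,-DL^{-1}F\rangle,\qquad -D_xL^{-1}F=\int_0^1P_sD_xF\,ds.
\end{equation}

Let $f\in L^2(\mu^j)$ and $g\in L^2(\mu^k)$ be symmetric. The {\it contraction} $f\star_r^lg$ is obtained from $f\otimes g$ by identifying $r$ pairs of variables and integrating out $l$ of them. By Cauchy-Schwarz,
\begin{equation}\label{e:star}
\|f\star_{a+l}^lg\|^2\leq\int_{Z^a}\|f_z\|^2\|g_z\|^2\mu^a(dz),
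\end{equation}
with equality if $l=0$. When these integrals are finite for all $a\leq j\wedge k$, one has the {\it product formula}
\begin{equation}\label{e:prod}
\frac{I_j(f)}{j!}\,\frac{I_k(g)}{k!}=\sum_{\substack{a,l\geq0\\ a+l\leq j\wedge k}}\frac{I_{j+k-a-2l}(f\star_{a+l}^lg)}{a!\,l!\,(j-a-l)!\,(k-a-l)!}.
\end{equation}
Here $I_n(u)=I_n(\widetilde u)$, and the tilde denotes symmetrization. We also use the identity (see \cite{NuPe,NR})
\begin{equation}\label{e:sym}
(j+k)!\,\|\widetilde{f\otimes g}\|^2=j!\,k!\sum_{l=0}^{j\wedge k}\binom jl\binom kl\|f\star_l^lg\|^2.
\end{equation}

The second part of the next lemma is a truncated version of the $L^4$ estimates for derivatives in \cite{DP,Zcore}.

\begin{lemme}\label{l:sections}
Let $F$ have degree at most $q$ and kernels $g_k$. Let $p\geq2$, $M>0$ and $\Phi(x)=\Phi_{p,M}(x)=x^2(|x|\wedge M)^{p-2}$. Then, for $1\leq b\leq k\leq q$,
\[
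\|J_kF\|_p\leq C_q\|F\|_p,\qquad \int_{Z^b}\Phi(\|(g_k)_z\|)\,\mu^b(dz)\leq C_{p,q}\,E[\Phi(F)].
\]
\end{lemme}

\noindent{\it Proof.} Inverting a Vandermonde matrix expresses $J_kF$ as a linear combination of $P_{i/q}F$, $0\leq i\leq q$, with coefficients depending only on $k$ and $q$. This gives the first bound.

The function $\Phi$ is even, increasing on $\mathbb{R}_+$, and satisfies $\Phi(2x)\leq2^p\Phi(x)$. For $W\in L^2(P)$, the event $\{|W|\geq\|W\|_2/2\}$ carries at least $3/4$ of $E[W^2]$, so that
\begin{equation}\label{e:jensen}
\Phi(\|W\|_2)\leq C_pE[\Phi(W)].
\end{equation}
Applied conditionally, this gives $\Phi(P_sF)\leq C_pP_s\Phi(F)$. Hence $X=J_kF$ satisfies $E[\Phi(X)]\leq C_{p,q}E[\Phi(F)]$.

The function $\psi(x)=x(|x|\wedge M)^{p-2}$ is Lipschitz, with $\psi'(x)\geq(|x|\wedge M)^{p-2}$ almost everywhere. Therefore $\Phi(y-x)\leq C_p(y-x)(\psi(y)-\psi(x))$, and by (\ref{e:cov})
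\[
\int_ZE[\Phi(D_xX)]\,\mu(dx)\leq C_pE\langle DX,D\psi(X)\rangle=C_p\,k\,E[\Phi(X)].
\]
Iterate this $b$ times, and apply (\ref{e:jensen}) to $D^b_zX=I_{k-b}((g_k)_z)/(k-b)!$. \fin

\subsection{Counting statistics}

Let $\nu$ be the measure on the disjoint union of the $Z^k$, $k\geq1$, that equals $\mu^k/k!$ on $Z^k$. Let $H$ be a finite union of symmetric measurable sets $H_k\subset Z^k$, with $\nu(H)<\infty$. Denoting by $\eta^k_{\neq}$ the set of $k$-tuples of distinct points of $\eta$, put
\[
U_H=\sum_k\frac1{k!}\sum_{z\in\eta_{\neq}^k}\ind_{H_k}(z),\qquad r_H(z)=\sum_{k>b}\frac{\mu^{k-b}\{u:(z,u)\in H_k\}}{(k-b)!}\quad(z\in Z^b).
\]
The multivariate Mecke formula gives
\begin{equation}\label{e:mecke}
E[U_HG]=\int_HE[G^z]\,\nu(dz)
\end{equation}
whenever $G\geq0$ or $U_HG$ is integrable. In particular $E[U_H]=\nu(H)$. Moreover, $U_H\in L^2(P)$ if and only if $r_H\in L^2(\nu)$, and in this case the $k$th kernel of $U_H$ is the restriction of $\ind_H+r_H$ to $Z^k$ (see \cite{RS} and \cite[Chapter 12]{LP}).

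\begin{defi}{\rm
We call $H$ a {\it pattern} if $r_H\in L^2(\nu)$. Its {\it order} is the largest $k$ with $H_k\neq\emptyset$, and its {\it excess} is
\begin{equation}\label{e:excess}
\eps(H)=\Var(U_H)-E[U_H]=\int(2\,\ind_Hr_H+r_H^2)\,d\nu\geq0.
\end{equation}
}\end{defi}

\section{The general inequality}\label{s:main}

The idea is to split $F$ into a counting statistic, to which we apply the Mecke formula, and a remainder, to which we apply (\ref{e:cov}). For $k\in\mathbb{Z}$, let $\rho(k)$ be the distance from $k$ to $\{0,1\}$.

\begin{thm}[Poisson approximation relative to a pattern]\label{t:main}
Let $F\in\dom D$ take values in $\mathbb{Z}_+$ and have mean $c>0$. Let $H$ be any pattern, and put $Y=F-U_H$. Then
\begin{equation}\label{e:m1}
\begin{split}
d_{TV}(F,\Po(c))\leq\frac{1-e^{-c}}{c}\Big\{&\int_HE|F^z-F-1|\,\nu(dz)+E\big|E[Y]-\langle DF,-DL^{-1}Y\rangle\big|\\
&+2E\int_Z\rho(D_xF)\,|D_xL^{-1}Y|\,\mu(dx)\Big\}.
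\end{split}
\end{equation}
One also has
\begin{align}
d_{TV}(F,\Po(c))&\leq\frac{1-e^{-c}}{c}\Big\{|c-\nu(H)|+2\eps(H)+4E\|DY\|^2\Big\}\label{e:m2}\\
&\leq\frac{1-e^{-c}}{c}\Big\{|\Var(F)-c|+4\eps(H)+8E\|DY\|^2\Big\}.\label{e:m3}
\end{align}
\end{thm}

\begin{rem}\label{r:main}{\rm
\begin{enumerate}
\item Since $2\rho(k)\leq k(k-1)$ on $\mathbb{Z}$, the case $H=\emptyset$ of (\ref{e:m1}) implies (\ref{e:pec}). Unlike (\ref{e:pec}), it is finite for every $F\in\dom D$.

\item For $F=U_H$, (\ref{e:m1}) is the `variance minus mean' bound given by the monotone size-bias coupling; see \cite{BHJ,Penrose,PS}.

\item In the December 2011 version of \cite{P}, the second term of (\ref{e:pec}) carries the factor $(1-e^{-c})/c^2$. That statement is not correct. Take $F=2+2\eta(A)$ with $\mu(A)=1$, so that $c=4$. The first term vanishes, and the second would be smaller than $1/4$. But $F$ is even, so the distance is at least $(1-e^{-8})/2$. The limit theorems of \cite{P} are not affected.
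\end{enumerate}
}\end{rem}

\noindent{\it Proof of Theorem \ref{t:main}.} Write $U=U_H$, $\lambda=\nu(H)$, $\eps=\eps(H)$ and $\beta=E\|DY\|^2$. Let $\Delta f(k)=f(k+1)-f(k)$. For $A\subset\mathbb{Z}_+$, the equation $cf(k+1)-kf(k)=\ind_A(k)-P(\Po(c)\in A)$ has a solution with $\|\Delta f\|_\infty\leq(1-e^{-c})/c$; see \cite[Lemma 1.1.1]{BHJ}. It is therefore enough to bound $|{\rm Cov}(F,f(F))-cE[\Delta f(F)]|$ by the expressions in braces, when $\|\Delta f\|_\infty\leq1$.

\smallskip
\noindent{\it Step 1: Proof of (\ref{e:m1}).} By (\ref{e:mecke}),
\begin{equation}\label{e:partU}
\begin{split}
\big|{\rm Cov}(U,f(F))-\lambda E[\Delta f(F)]\big|&=\Big|\int_HE[f(F^z)-f(F+1)]\,\nu(dz)\Big|\\
&\leq\int_HE|F^z-F-1|\,\nu(dz).
\end{split}
\end{equation}
By (\ref{e:cov}), ${\rm Cov}(Y,f(F))=E\langle Df(F),-DL^{-1}Y\rangle$. Writing $D_xf(F)$ as a sum of $|D_xF|$ increments of $f$ shows that $|D_xf(F)-\Delta f(F)D_xF|\leq2\rho(D_xF)$. As $c=\lambda+E[Y]$, this proves (\ref{e:m1}).

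\smallskip
\noindent{\it Step 2: The weight $w=-DL^{-1}U$.} We have $D_xU=\sum_kN_k(x)$, where $N_k(x)=D_xU_{H_k}\in\mathbb{Z}_+$. Mehler's formula, (\ref{e:cov}) and the identity $\int_0^1\binom{k-1}{i}s^i(1-s)^{k-1-i}ds=1/k$ give
\begin{equation}\label{e:w}
w_x=\sum_k\frac1{k!}\sum_{i=0}^{k-1}\ \sum_{y\in\eta^i_{\neq}}\mu^{k-1-i}\{u:(y,x,u)\in H_k\}.
\end{equation}
Keeping only $i=k-1$, we get $w\geq\sum_kN_k/k$. Hence $\sum_kN_k/k^2\leq w\wedge w^2$, and so $(w-1)_+^2\leq w^2-\sum_kN_k/k^2$. Since $E\int N_k\,d\mu=k\,\nu(H_k)$, it follows that
\[
E\|(w-1)_+\|^2\leq\sum_k\frac1k\Big\{\int_{Z^k}(\ind_H+r_H)^2d\nu-\nu(H_k)\Big\}\leq\eps.
\]
Now $DY$ is integer-valued, so $|DY|\leq(DY)^2$. Using $w\leq1+(w-1)_+$, we obtain
\[
T:=E\langle|DY|,w\rangle\leq\beta+\sqrt{\beta\eps}.
\]

\smallskip
\noindent{\it Step 3: Proof of (\ref{e:m2}) and (\ref{e:m3}).} On $H$ one has $U^z-U-1\geq0$, and $\int_HE[U^z-U-1]\,\nu(dz)=\eps$ by (\ref{e:mecke}). For $z\in Z^k$,
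\[
|Y^z-Y|\leq\sum_{i=0}^{k-1}|D_{z_{i+1}}Y|(\eta+\delta_{z_1}+\dots+\delta_{z_i}).
\]
Applying the Mecke formula in $z_1,\dots,z_i$ and comparing with (\ref{e:w}), we find $\int_HE|Y^z-Y|\,\nu(dz)\leq T$. Thus (\ref{e:partU}) is at most $\eps+T$.

Next, $|Df(F)|\leq DU+|DY|$ and $|DL^{-1}Y|\leq\int_0^1P_s|DY|\,ds$. Since $P_s$ is a self-adjoint contraction, $|{\rm Cov}(Y,f(F))|\leq T+\beta$. Altogether,
\[
\big|{\rm Cov}(F,f(F))-\lambda E[\Delta f(F)]\big|\leq\eps+2T+\beta\leq2\eps+4\beta.
\]
This proves (\ref{e:m2}). The choice $f(k)=k$ gives $|\Var(F)-\lambda|\leq2\eps+4\beta$, and (\ref{e:m3}) follows. \fin

\section{Four moments and multiple Wiener-It\^o integrals}\label{s:mwi}

In this section $q\geq1$ is fixed, $X=I_q(g)/q!$ belongs to $L^4(P)$, and $C$ denotes constants depending only on $q$. Put
\begin{gather*}
v_0=\sum_{l=1}^{q-1}\|g\star_l^lg\|^2,\qquad v_b=\int_{Z^b}\|g_z\|^4\mu^b(dz)\quad(1\leq b\leq q-1),\qquad v_q=\|g^2-g\|^2,\\
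v=v_0+\dots+v_q,\qquad s_b=v_0+\dots+v_{b-1}.
\end{gather*}
These numbers are finite, by Lemma \ref{l:sections} with $p=4$ and $M\to\infty$.

\subsection{Statements}

\begin{prop}\label{p:kernel}
One has $C^{-1}v\leq\cP(X)\leq Cv$.
\end{prop}

Conditions (ii) and (iii) of \cite[Theorem 4.10]{P} amount to $v\to0$. They are therefore equivalent to a single condition on moments. Below, $d_W$ is the Wasserstein distance of order one.

\begin{thm}[Four-moment theorem with optimal rates]\label{t:four}
Let $X\in L^4(P)$ belong to the $q$th chaos.
\begin{itemize}
\item[\rm (i)] There is $\lambda\geq0$ such that
\[
\big|\sqrt\lambda-\|X\|_2\big|+d_W(X,\Po(\lambda)-\lambda)\leq C\sqrt{\cP(X)}.
\]
In particular, if $X_n$ belongs to the $q$th chaos, $E[X_n^2]\to c$ and $E[X_n^4]-2E[X_n^3]\to3c^2-c$, then $X_n$ converges in distribution to $\Po(c)-c$.
\item[\rm (ii)] For every $F\in\dom D$ with values in $\mathbb{Z}_+$ and mean $c>0$,
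\begin{equation}\label{e:four}
d_{TV}(F,\Po(c))\leq\frac{1-e^{-c}}{c}\Big\{|\Var(F)-c|+C\,\cP(X)+16\,E\|DF-DX\|^2\Big\}.
\end{equation}
\end{itemize}
\end{thm}

\begin{rem}{\rm
\begin{enumerate}
\item {\it The order of (\ref{e:four}) is attained.} Let $q\geq2$, and let $N_{ij}$ be the numbers of points in disjoint sets of measure $\alpha\leq1$. Put
\[
F=\sum_{i=1}^n\prod_{j=1}^qN_{ij},\qquad X=\sum_{i=1}^n\prod_{j=1}^q(N_{ij}-\alpha),\qquad c=n\alpha^q.
\]
Then $X=J_qF$, $E[X^2]=c$, $\Var(F)=c\{(1+\alpha)^q-\alpha^q\}$ and $\cP(X)=c\{(1+3\alpha)^q-1-3\alpha^q\}$. Thus (\ref{e:four}) is $O(\alpha)$ uniformly in $c$, whereas \cite[Corollary 1.8]{Zheng} gives $O(\sqrt\alpha)$. For fixed $c$, one has $P(F=0)=e^{-c}(1+qc\alpha/2+O(\alpha^2))$, so the true order is $\alpha$. For fixed $\alpha$ and $n\to\infty$, the central limit theorem again gives a lower bound of order $\alpha$, so the factor $1/c$ is optimal too.

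\item {\it The square root in (i) is needed.} In the same example, fix $c$ and a small $t>0$, and let $\alpha\to0$. The defect of $(1+t)X$ tends to $ct^2(1+t)^2$. The limit law has atoms at distance $1+t$, so its Wasserstein distance from every law carried by a translate of $\mathbb{Z}$ is at least of order $t$.

\item {\it For $q\geq2$, the lattice condition on $X$ itself forces $E[X^2]\leq C\cP(X)$.} Its removal is thus what makes the criterion applicable to a pure chaos. Indeed, suppose that a translate of $X$ is integer-valued. Then so are $g=D^qX$ and $I_1(g_z)=D_z^{q-1}X$, and hence $\int g_z\,d\mu\in\mathbb{Z}$, for almost all $z\in Z^{q-1}$. If this integer is positive, then $\|g_z\|\geq1$. Otherwise $\|g_z\|^2\leq\int(g_z^2-g_z)d\mu\leq\|g_z^2-g_z\|^2$. Therefore $\|g\|^2\leq v_{q-1}+v_q$.
\end{enumerate}
}\end{rem}

\subsection{Digression: symmetrized contractions}

The product formula only sees symmetrized contractions, in which a kernel of variable sign may produce cancellations. The next lemma controls them. We decompose $g=h+e$, where $h=\ind_{\{g>1/2\}}$. Then $|e|$ is the distance from $g$ to $\{0,1\}$, so that
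\begin{equation}\label{e:round}
h\leq2|g|,\qquad|e|\leq|g|,\qquad\|e\|^2\leq4v_q,\qquad\|e^2\|^2\leq v_q.
\end{equation}
We shall repeatedly bound the trace of a product of two or more Hilbert-Schmidt operators by the product of their Hilbert-Schmidt norms.

\begin{lemme}\label{l:key}
For $1\leq b\leq q-1$ and $\theta\in(0,1)$, there is $C_\theta$, depending only on $q$ and $\theta$, such that
\[
v_b\leq C\,\|\widetilde{g\star_b^0g}\|^2+\theta v+C_\theta s_b.
\]
\end{lemme}

\noindent{\it Proof.} Put $m=q-b$. The number $\|\widetilde{g\star_b^0g}\|^2$ is the average, over all permutations of the $2q-b$ variables, of the inner product of $g\star_b^0g$ with its permuted copy. Each inner product is an absolutely convergent integral
\[
K=\int_{Z^{2q-b}}\prod_{i=1}^4g\big((z_j)_{j\notin B_i}\big)\,\mu^{2q-b}(dz),\qquad|B_i|=m,\quad B_1\cap B_2=B_3\cap B_4=\emptyset.
\]
The identity permutation gives $K=v_b$. As $\theta$ is arbitrary, it suffices by Young's inequality to show that every $K$ satisfies
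\begin{equation}\label{e:goal}
K\geq-6\theta v-C_\theta\sqrt{s_bv}.
\end{equation}
Let $m_{ij}=|B_i\cap B_j|$. Up to relabelling, either $m_{24}>m_{13}$ (Cases 1 and 2), or $m_{13}=m_{24}$ and $m_{14}=m_{23}$ (Case 3).

\smallskip
\noindent{\it Case 1: $0<t:=m_{24}-m_{13}<m$.} Factors 1 and 3 share $b+m_{13}$ variables, and $m_{24}$ of these occur in no other factor. Integrating them out gives $g\star_{b+m_{13}}^{m_{24}}g$. Its squared norm is at most $v_{b-t}$: this follows from (\ref{e:star}) if $b-t\geq1$, and from $1\leq m_{24}\leq q-1$ if $b-t=0$. In the same way, factors 2 and 4 give a function of the same remaining variables, with squared norm at most $v_{b+t}$, where $b+t<q$. Hence $|K|\leq\sqrt{s_bv}$.

\smallskip
\noindent{\it Case 2: $m_{24}=m$ and $m_{13}=0$.} Now $B_2=B_4$, and $B_1,B_2,B_3$ are disjoint. Let $a=b-m\geq0$. For $z\in Z^a$, regard $g_z(x,y)$, with $x,y\in Z^m$, as the kernel of a self-adjoint operator $\sG=\sG_z$. With Hilbert-Schmidt norms, we have
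\[
K=\int_{Z^a}\langle g_z^2,\sG^2\rangle\,\mu^a(dz),\qquad\int_{Z^a}\|\sG^2\|^2d\mu^a\leq v_a\leq s_b,
\]
where $g_z^2$ is the pointwise square and $\sG^2$ the operator square. Replacing $g_z^2$ by $g_z$ gives
\begin{equation}\label{e:tri}
K\geq\int_{Z^a}\tr\sG^3\,d\mu^a-\sqrt{s_bv_q}.
\end{equation}

We compare $\sG$ with an operator that has a nonnegative kernel and a small norm. Let $\varphi(z,x)=\|g_{(z,x)}\|^2$, a function on $Z^b$. Since $\int_0^\infty\big(\int\varphi\ind_{\{\varphi>\tau\}}d\mu^b\big)d\tau=v_b$, there is $\tau\in[\theta\exp(-1/\theta),\theta]$ with
\[
\tau\int\varphi\ind_{\{\varphi>\tau\}}\,d\mu^b\leq\theta v_b.
\]
Let $\sA$ have kernel $g_z(x,y)^2\ind_{\{\varphi(z,x)\leq\tau,\,\varphi(z,y)\leq\tau\}}$, and let $\sR=\sG-\sA$. Then $\tr\sA^3\geq0$, and $\|\sA\|_{\rm op}\leq\tau$ by Schur's test. Moreover,
\begin{equation}\label{e:R}
\int_{Z^a}\|\sR\|^2d\mu^a\leq v_q+2\int\varphi\ind_{\{\varphi>\tau\}}\,d\mu^b\leq\frac{2\theta v}{\tau}.
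\end{equation}
From $\|\sG\sA\|^2=\langle\sG^2,\sA^2\rangle\leq\|\sG^2\|(\|\sG\sA\|+\tau\|\sR\|)$ we get $\|\sG\sA\|\leq\|\sG^2\|+\tau\|\sR\|$. Expanding $\sA^3=(\sG-\sR)\sA(\sG-\sR)$ now gives
\begin{align*}
\tr\sG^3&=\tr\sA^3+\tr(\sG^2\sR)+2\,\tr(\sG\sA\sR)-\tr(\sR\sA\sR)\\
&\geq-3\|\sG^2\|\,\|\sR\|-3\tau\|\sR\|^2.
\end{align*}
Integrating in $z$ and using (\ref{e:tri}) and (\ref{e:R}), we obtain (\ref{e:goal}).

\smallskip
\noindent{\it Case 3: $m_{13}=m_{24}$ and $m_{14}=m_{23}$.} Each $B_i$ contains exactly $t=m-m_{13}-m_{14}$ indices that lie in no other $B_j$, and $b-2t\geq0$ indices lie in no $B_i$. If $t=0$, then $K=\int_{Z^b}\|g_z\star_{m_{13}}^{m_{13}}g_z\|^2\mu^b(dz)\geq0$.

Assume $t\geq1$, so that $1\leq b-t<b$. For symmetric functions on $Z^{b+t}$, define
\[
\Lambda(\phi_1,\phi_2,\phi_3,\phi_4)=\int\prod_{i=1}^4\phi_i\big(z,(x_j)_{j\neq i}\big),
\]
where the integral runs over $z\in Z^{b-2t}$ and $x_1,\dots,x_4\in Z^t$. We claim that, for $\phi\geq0$,
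\begin{equation}\label{e:tetra}
\Lambda(\phi,\phi,\phi,\phi)\leq4\,\|\phi^2\|\Big(\int_{Z^{b-t}}\|\phi_y\|^4\mu^{b-t}(dy)\Big)^{1/2}.
\end{equation}
By symmetry we may restrict the integral to the set where the fourth factor is the smallest, at the cost of a factor 4. On this set, the integrand is at most the product of the other three factors raised to the power $4/3$. For fixed $y=(z,x_4)$, the integral of this product is the trace of a cube. It is therefore at most
\[
\Big(\int\phi_y^{8/3}\Big)^{3/2}\leq\|\phi_y\|^2\,\|\phi_y^2\|,
\]
by H\"older's inequality. Cauchy-Schwarz in $y$ proves (\ref{e:tetra}).

Suppose that $b+t<q$. The integral over the variables that occur in exactly two factors of $K$ is the trace of a product of four operators. Hence $|K|\leq\Lambda(\phi,\phi,\phi,\phi)$ with $\phi(u)=\|g_u\|$, $u\in Z^{b+t}$, and (\ref{e:tetra}) gives $|K|\leq4\sqrt{v_{b-t}v_{b+t}}$.

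Suppose finally that $b+t=q$. Then $K=\Lambda(g,g,g,g)$, and we expand $g=h+e$. We have $\Lambda(h,h,h,h)\geq0$, while $|\Lambda(e,e,e,e)|\leq4\sqrt{v_{b-t}v_q}$ by (\ref{e:round}) and (\ref{e:tetra}). Every other term contains a factor $h$, say the fourth, and a factor $e$. Bound this $h$ by 1, and the two remaining factors by $2|g|$. The absolute value of the term is then at most
\[
4\int_{Z^{b-t}}\|e_y\|\,\|g_y\|^2\mu^{b-t}(dy)\leq8\sqrt{v_{b-t}v_q}.
\]
So (\ref{e:goal}) holds in all cases. \fin

\subsection{Proofs}

\noindent{\it Proof of Proposition \ref{p:kernel}.} We start from the orthogonal decomposition of the defect used in \cite{Zheng}. With $\sigma^2=E[X^2]$, one has $\cP(X)=E[(X^2-X-\sigma^2)^2]-2\sigma^4$. By (\ref{e:prod}) and (\ref{e:sym}),
\[
\cP(X)=\frac1{q!^2}\sum_{l=1}^{q-1}\binom ql^2\|g\star_l^lg\|^2+\sum_{b=1}^{2q-1}\|J_{2q-b}(X^2-X)\|_2^2.
\]
The projection $J_{2q-b}(X^2)$ involves the contractions $g\star_{a+l}^lg$ with $a+2l=b$. Those with $l\geq1$ have $a<b\wedge q$ and squared norm at most $v_a$. The one with $l=0$ occurs only for $b\leq q$, and for $b=q$ it combines with $-X$ into $I_q(g^2-g)/q!$. This proves $\cP(X)\leq Cv$, and also
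\[
v_0\leq C\cP(X),\qquad\|\widetilde{g\star_b^0g}\|^2\leq C(\cP(X)+s_b)\quad(1\leq b<q),\qquad v_q\leq C(\cP(X)+s_q).
\]
Together with Lemma \ref{l:key}, we get $v_b\leq C\cP(X)+\theta v+C_\theta s_b$ for all $0\leq b\leq q$ and $\theta\in(0,1)$. By induction on $b$, for every $\theta\in(0,1)$ there is $C'_\theta$ such that $v_b\leq\theta v+C'_\theta\cP(X)$. Take $\theta=1/(2q+2)$, sum over $b$, and use $v<\infty$. \fin

\noindent{\it Proof of Theorem \ref{t:four}.} Let $H=\{g>1/2\}\subset Z^q$ and $\lambda=\nu(H)=\|h\|^2/q!$. Then $r_H=0$ on $Z^q$, and $r_H(z)\leq4\|g_z\|^2$ on $Z^b$ for $1\leq b<q$. Thus $H$ is a pattern. By (\ref{e:excess}), (\ref{e:round}) and Proposition \ref{p:kernel},
\begin{equation}\label{e:close}
\eps(H)\leq16v\leq C\cP(X),\qquad\Var(X-U_H)=\frac{\|e\|^2}{q!}+\eps(H)\leq C\cP(X).
\end{equation}
Since $E\|DF-DU_H\|^2\leq2E\|DF-DX\|^2+2q\Var(X-U_H)$, part (ii) follows from (\ref{e:m3}).

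For (i), note first that $|\sqrt\lambda-\|X\|_2|\leq\|e\|$. By (\ref{e:close}), it remains to check that $d_W(U_H,\Po(\lambda))\leq3\sqrt{\eps(H)}$. If $\eps(H)\geq\lambda$, bound the distance by the sum of the two standard deviations. If $\eps(H)<\lambda$, recall from \cite{BX} that the Chen-Stein equation for a 1-Lipschitz test function has a solution with $\|\Delta f\|_\infty\leq2/\sqrt\lambda$. Then (\ref{e:partU}) with $F=U_H$ bounds the distance by $2\eps(H)/\sqrt\lambda\leq2\sqrt{\eps(H)}$. \fin

\section{A converse on finite sums of chaoses}\label{s:iff}

We now show that, in bounded degree, counting statistics with vanishing excess account for all Poisson limits. No chaos is assumed to be dominant, and no moment of order higher than two is assumed to exist.

\begin{thm}[Characterization of Poisson convergence]\label{t:iff}
Fix $q\geq1$ and $c>0$. Let $F_n$ be real-valued and of degree at most $q$, with $E[F_n]\to c$ and $\Var(F_n)\to c$. The following are equivalent:
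\begin{itemize}
\item[\rm (i)] $F_n$ converges in distribution to $\Po(c)$;
\item[\rm (ii)] there are patterns $H_n$ of order at most $q$ such that $\eps(H_n)\to0$ and $\Var(F_n-U_{H_n})\to0$.
\end{itemize}
If the $F_n$ take values in $\mathbb{Z}_+$, these conditions are also equivalent to:
\begin{itemize}
\item[\rm (iii)] the infimum over all patterns of the bound (\ref{e:m3}) for $F_n$ tends to zero.
\end{itemize}
\end{thm}

The reason is that $\|\Po(c)\|_p$ grows only like $p/\log p$, while a surviving contraction would force faster growth. We need two lemmas. Call a sequence of symmetric kernels $g_n$ on $Z^k$ {\it tame} if
\[
\sup_n\int_{Z^b}\|(g_n)_z\|^p\mu^b(dz)<\infty\qquad\mbox{for all }1\leq b\leq k,\ p\geq2.
\]
For $M\geq1$, let $g^M(z)=g(z)$ if $\|g_{(z_i)_{i\in S}}\|\leq M$ for every nonempty $S\subset\{1,\dots,k\}$, and $g^M(z)=0$ otherwise. Then $\|(g^M)_z\|\leq\|g_z\|\wedge M$ for $z\in Z^b$, $b\geq1$, and
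\begin{equation}\label{e:trunc}
\|g-g^M\|^2\leq\sum_{b=1}^k\binom kb\int_{Z^b}\|g_z\|^2\ind_{\{\|g_z\|>M\}}\,\mu^b(dz).
\end{equation}

\begin{lemme}\label{l:tame}
If $(g_n)$ is tame, then $I_k(g_n)$ is bounded in $L^p(P)$ for every finite $p$. Moreover, for $1\leq b<k$, the kernels $\varphi_n(z)=\|(g_n)_z\|^2$ on $Z^b$ are tame.
\end{lemme}

\noindent{\it Proof.} Let $[f]$ be the essential supremum of the $L^2$ norms of all sections of $f$, where any set of variables (possibly none or all) is fixed. We have
\[
(f\star_{a+l}^lg)(z,x,y)^2\leq\|f_{(z,x)}\|^2\|g_{(z,y)}\|^2.
\]
Integrating first in the free variables of $y$, and then in those of $(z,x)$, gives $[f\star_{a+l}^lg]\leq[f][g]$. Symmetrization does not increase $[\,\cdot\,]$. Iterating (\ref{e:prod}), we get $\|I_k(f)\|_p\leq C_{p,k}[f]$.

Let $W=I_k(g_n^{2M}-g_n^M)$. Uniformly in $n$, we thus have $\|W\|_p\leq C_pM$ for all $p\geq2$, and $\|W\|_2\leq C_pM^{-2p}$ by (\ref{e:trunc}) and tameness. Hence $E|W|^p\leq\|W\|_2\|W\|_{2p-2}^{p-1}\leq C_pM^{-p}$. Summing over $M=1,2,4,\dots$ proves the first claim.

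For the second, drop the index $n$. Let $y\in Z^a$ with $1\leq a\leq b$, and let $r\geq1$. Since $\int\varphi_y=\|g_y\|^2$, Jensen's inequality gives
\[
\|\varphi_y\|^{2r}\leq\|g_y\|^{2r-2}\int\varphi_y^{r+1}\leq\|g_y\|^{4r-2}+\int\varphi_y^{2r+1}.
\]
The integral in $y$ of the right-hand side is bounded, by tameness. \fin

Call a kernel on $Z^k$ {\it regular} if it is bounded and supported in $A^k$ for some $A$ with $\mu(A)<\infty$. The next lemma is of the same type as the Bombieri-Reznick inequalities for products of polynomials \cite{Rez}.

\begin{lemme}\label{l:rev}
If $f$ is symmetric and regular on $Z^j$, $j\geq1$, then $E[I_j(f)^{2m}]\geq m!\,E[I_j(f)^2]^m$ for every integer $m\geq1$.
\end{lemme}

\noindent{\it Proof.} Assume $f\neq0$. Let $u_m$ be the symmetrization of $f^{\otimes m}$, and let $a_m=(jm)!\|u_m\|^2$, with $u_0=a_0=1$. The top chaotic component of $I_j(f)^m$ is $I_{jm}(u_m)$, so $E[I_j(f)^{2m}]\geq a_m$. Apply (\ref{e:sym}) to $f$ and $u_m$, and keep the terms $l=0$ and $l=j$. As $\|u_m\|^2=\langle f\star_j^ju_m,u_{m-1}\rangle$, Cauchy-Schwarz gives $a_{m+1}\geq a_1a_m+a_m^2/a_{m-1}$. By induction $a_m/a_{m-1}\geq ma_1$, and so $a_m\geq m!\,a_1^m$. \fin

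\noindent{\it Proof of Theorem \ref{t:iff}.} Under (ii), $\Var(U_{H_n})\to c$, and hence $E[U_{H_n}]\to c$. Thus $F_n-U_{H_n}\to0$ in $L^2(P)$, and Theorem \ref{t:main} applied to $U_{H_n}$ gives (i). In the integer-valued case, (ii) implies (iii) because $E\|DY\|^2\leq q\Var(Y)$ in degree at most $q$, and (iii) implies (i) by Theorem \ref{t:main}. It remains to prove that (i) implies (ii). Let $g_1,\dots,g_q$ be the kernels of $F_n$; we omit their dependence on $n$.

\smallskip
\noindent{\it Step 1: Truncation.} The sequence $F_n^2$ is uniformly integrable. Hence, for fixed $p$ and $M$, $E[\Phi_{p,M}(F_n)]\to E[\Phi_{p,M}(\Po(c))]\leq E[\Po(c)^p]$. Lemma \ref{l:sections} and (\ref{e:trunc}) give
\[
\limsup_n\int_{Z^b}\|(g_k^M)_z\|^p\mu^b(dz)\leq C_p,\qquad\limsup_n\|g_k-g_k^M\|^2\leq C/M^2,
\]
with constants independent of $M$. If $M_n\to\infty$ slowly enough, the kernels $g_k^{M_n}$ are therefore tame, and $\|g_k-g_k^{M_n}\|\to0$. The same holds after restricting them to $A_n^k$, where $A_n$ is a sufficiently large set of finite measure.

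Conditions (i) and (ii) are unaffected by perturbations that vanish in $L^2(P)$. So we may assume that the kernels of $F_n$ are tame and regular. By Lemma \ref{l:tame}, all moments of $F_n$ then converge to those of $\Po(c)$. The inequality $x^p\leq(p/t)^p\exp(tx)$, for $x\geq0$ and $t=\log p$, gives
\begin{equation}\label{e:light}
\lim_n\|F_n\|_p=\|\Po(c)\|_p\leq C\,p/\log p,\qquad p\geq2.
\end{equation}
Here and in Steps 2 and 3, $C$ depends only on $q$ and $c$.

\smallskip
\noindent{\it Step 2: Operator norms.} Fix $1\leq b<k\leq q$, and write $g=g_k$. Represent $\eta$ as $\eta'+\eta''$, with independent Poisson measures of control $\mu/2$, and denote the corresponding integrals by $I'$ and $I''$. Then
\[
I_k(g)=\sum_{a=0}^k\binom kaI''_{k-a}\big(y\mapsto I'_a(g_y)\big),
\]
and, given $\eta'$, this is the chaotic expansion with respect to $\eta''$. Let $W=I''_{k-b}(y\mapsto I'_b(g_y))$. Two applications of the first bound in Lemma \ref{l:sections}, one of them conditional on $\eta'$, give $\|W\|_{2m}\leq C\|F_n\|_{2m}$. The conditional variance of $W$ is a constant multiple of
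\[
S_n=\int_{Z^{k-b}}I'_b(g_y)^2\,\mu^{k-b}(dy).
\]
Applying Lemma \ref{l:rev} conditionally, we get $m\|S_n\|_m\leq C\|F_n\|_{2m}^2$. So $S_n$ is bounded in every $L^m(P)$, and by (\ref{e:light})
\begin{equation}\label{e:S}
\limsup_n\|S_n\|_m\leq C\,m/(\log m)^2,\qquad m=2,3,\dots
\end{equation}

Let $\sG:L^2(\mu^{k-b})\to L^2(\mu^b)$ be the operator with kernel $g$. For a unit vector $u$, Cauchy-Schwarz gives $S_n\geq I'_b(\sG u)^2$. By Lemma \ref{l:rev}, $m\|\sG\|_{\rm op}^2\leq C\|S_n\|_m$. Using (\ref{e:S}) and letting $m\to\infty$, we conclude that $\|\sG\|_{\rm op}\to0$. Since $b$ was arbitrary,
\begin{equation}\label{e:op}
\|g_j\star_l^lg_k\|\to0\qquad\mbox{whenever }1\leq l\leq j,\ l<k.
\end{equation}

\smallskip
\noindent{\it Step 3: Sections.} With the same notation, let $\varphi(z)=\|g_z\|^2$, $z\in Z^b$. We prove by induction on $b$ that
\begin{equation}\label{e:sec}
\|\varphi\|^2=\int_{Z^b}\|(g_k)_z\|^4\mu^b(dz)\to0,\qquad1\leq b<k.
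\end{equation}
Expand $I'_b(g_y)^2$ by (\ref{e:prod}) and integrate in $y$. The term with indices $(a,l)$ becomes a constant multiple of the multiple integral of $g\star_{a+l+k-b}^{l+k-b}g$. The term $(0,b)$ is $E[S_n]$, and the term $(b,0)$ is $b!\,I'_b(\varphi)$. All other terms have $a<b$. They tend to zero in $L^2(P)$, by (\ref{e:op}) if $a=0$, and by (\ref{e:star}) and the induction hypothesis if $a\geq1$.

Thus $S_n-E[S_n]-b!\,I'_b(\varphi)\to0$ in $L^2(P)$. By Lemma \ref{l:tame} this sequence is bounded in every $L^m(P)$, so it tends to zero in every $L^m(P)$. Hence
\begin{equation}\label{e:up}
\limsup_n\|I'_b(\varphi)\|_m\leq C\,m/(\log m)^2.
\end{equation}

Suppose that $\|\varphi\|$ stays away from zero along a subsequence. The integral $\int\varphi=\|g\|^2$ is bounded, and $\int\varphi^r\geq(\int\varphi^2)^{r-1}/(\int\varphi)^{r-2}$ for $r\geq2$. So there is $\gamma>0$ such that, along the subsequence, $\int\varphi^r\,d(\mu/2)^b\geq\gamma^r$ for all $r\geq2$.

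Take an integer $r\geq2$, and put $j=2^r$ and $m=jr$. By the diagram formula \cite{LP,PT}, $E[I'_b(\varphi)^m]$ is a sum over the partitions of the $mb$ variables of $\varphi^{\otimes m}$ into blocks of size at least two, each containing at most one variable of each factor. Each term is the integral obtained by identifying the variables in every block, and is nonnegative because $\varphi\geq0$. For each division of the factors into $j$ groups of size $r$, keep the term that gives the same argument to all the factors of a group. This yields
\[
E[I'_b(\varphi)^m]\geq\frac{m!}{j!\,(r!)^j}\,\gamma^m,\qquad\mbox{so that}\qquad\|I'_b(\varphi)\|_m\geq\frac{\gamma\,m}{3\,j^{1/r}\,r}\geq\frac{\gamma\,m}{6\log_2m}.
\]
For large $r$ this contradicts (\ref{e:up}), and (\ref{e:sec}) is proved.

\smallskip
\noindent{\it Step 4: The kernels are almost indicators.} By (\ref{e:op}), (\ref{e:sec}), (\ref{e:star}) and tameness, every contraction $g_j\star_{a+l}^lg_k$ with $j\leq k$ tends to zero, unless $(a,l)$ is $(0,0)$, $(0,k)$ or $(k,0)$. The last two cases require $j=k$. With $G_n=F_n-E[F_n]$, formula (\ref{e:prod}) therefore gives $G_n^2-G_n-E[G_n^2]=Q_n+R_n+o(1)$ in $L^2(P)$, where
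\[
Q_n=\sum_{j,k=1}^q\frac{I_{j+k}(g_j\otimes g_k)}{j!\,k!},\qquad R_n=\sum_{k=1}^q\frac{I_k(g_k^2-g_k)}{k!}.
\]
We have $E[Q_nR_n]\to0$, because
\[
|\langle g_j\otimes g_k,\,g_{j+k}^2-g_{j+k}\rangle|\leq\|g_j\star_j^0g_{j+k}\|\,\|g_k\star_k^0g_{j+k}\|+\|g_j\star_j^jg_{j+k}\|\,\|g_k\|.
\]

Next, $E[Q_n^2]$ is a linear combination of inner products of $g_j\otimes g_k$ with permuted copies of $g_{j'}\otimes g_{k'}$. The terms in which the two bipartitions of the variables coincide add up to $2\Var(F_n)^2$. Every other term is the trace of a product of four operators with bounded Hilbert-Schmidt norms, at least one of which splits the variables of its kernel into two nonempty groups. Such a term tends to zero by Step 2. Hence $E[Q_n^2]\to2c^2$.

On the other hand, convergence of moments gives $E[(G_n^2-G_n-E[G_n^2])^2]\to2c^2$. So $E[R_n^2]\to0$, that is, $\|g_k^2-g_k\|\to0$ for every $k$.

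Finally, let $H_n=\bigcup_k\{g_k>1/2\}$. Then $\nu(H_n)$ is bounded, and $\|g_k-\ind_{\{g_k>1/2\}}\|\to0$ by (\ref{e:round}). On $Z^b$ we have $r_{H_n}(z)\leq4\sum_{k>b}\|(g_k)_z\|^2$, so $\int r_{H_n}^2d\nu\to0$ by (\ref{e:sec}). In view of (\ref{e:excess}) and the form of the kernels of $U_{H_n}$, this proves (ii). \fin

\section{An application to random graphs}\label{s:graphs}

Let $H\subset Z^2$ be symmetric, with $\mu^2(H)<\infty$. Put $d(x)=\mu\{y:(x,y)\in H\}$, and assume that $\gamma=\int_Z d(x)^2\mu(dx)$ is finite. Join two points $x,y$ of $\eta$ whenever $(x,y)\in H$.

Let $\chi$ be a $\mathbb{Z}_+$-valued graph invariant that is additive over connected components, equals 0 on a single vertex and 1 on a single edge, and changes by at most $\deg(x)$ when a vertex $x$ is removed. Examples are the number of edges, the matching number, the vertex cover number and the size of a maximum cut.

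\begin{thm}\label{t:graph}
Let $F$ be the value of $\chi$ on this random graph, and assume $c=E[F]>0$. Then
\[
d_{TV}(F,\Po(c))\leq51\,\frac{1-e^{-c}}{c}\,\gamma.
\]
\end{thm}

\noindent{\it Proof.} The variable $U_H$ counts the edges, and $\eps(H)=\gamma$. Let $Y=F-U_H$. On each component, $\chi$ lies between 0 and the number of edges. So $|Y|$ is at most the number of edges that meet another edge, and $E|Y|\leq E\sum_{x\in\eta}\deg(x)(\deg(x)-1)=\gamma$.

For an added point $x$, we have $|D_xY|\leq2\deg(x)$. Moreover, $D_xY=0$ if $x$ has no neighbour, or if its only neighbour was isolated. Hence
\[
E[(D_xY)^2]\leq8\,d(x)^2+4\int_Z\ind_H(x,y)\,d(y)\,\mu(dy),
\]
and $E\|DY\|^2\leq12\gamma$. Now apply (\ref{e:m2}). \fin

\begin{rem}{\rm
For the geometric graphs of \cite[Theorem 5.1]{P}, and in the notation used there, $\gamma\leq\lambda^3\hat\psi(\lambda)^2=O(\lambda\psi(\lambda))$. This replaces the rate $\sqrt{\lambda\psi(\lambda)}$. For the number of edges, the better rate already follows from \cite{DST,ST,Penrose}. Theorem \ref{t:graph} gives it for invariants that are not $U$-statistics.
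}\end{rem}

\end{document}
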